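# Weighted Plurality Voting Is Not Weakly Acyclic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In iterative voting, voters see the current tally and revise their ballots one at a time. Under Plurality with equal weights, the process reaches a Nash equilibrium in any order of play, provided that each voter moves to the candidate whom her move elects. Such moves are called *direct replies*. With unequal weights some orders cycle. Meir, Polukarov, Rosenschein and Jennings conjectured that a suitable order still reaches an equilibrium, at least from the truthful profile.

We disprove this conjecture. We give a game with three voters and four candidates in which no sequence of improving moves, direct or not, leads from the truthful profile to an equilibrium. The game has no ties for first place, and three voters is the minimum possible. We then show that it is PSPACE-complete to decide whether some order of direct replies leads from a given profile to an equilibrium. The same holds for direct best replies, even when the weights are written in unary.

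## 1 Introduction

A Plurality election typically has many Nash equilibria, and most of them say little about how people vote. Iterative voting [10] selects among them by following a process. The voters cast their ballots and observe the result. Then, as long as some voter can obtain a winner she prefers, one such voter changes her ballot. Straw polls in committees and online polls work in roughly this way.

The process predicts an outcome only if it stops. With equal weights, direct replies always stop, whoever is chosen to move [11]. In many elections, however, the voters are shareholders, parties or delegates, and their weights differ. Direct replies can then cycle [10].

One cycle does not settle the matter, because a different choice of the next voter may leave it. If an equilibrium remains reachable from every profile, the game is called *weakly acyclic*. In such a game a chair who decides who moves next can bring the vote to an end, and choosing the moves at random does so with probability one. Meir, Polukarov, Rosenschein and Jennings [11] conjectured that all weighted Plurality games have this property.

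We make two contributions.

First, we show that the conjecture is false, already in its weakest form. The voters may start truthfully, and the chair may choose both the voter and her improving move, and still no equilibrium can be reached.

Second, we determine how hard it is to tell whether a convergent order of direct replies exists. The answer is always yes for equal weights, while for general weights the problem is PSPACE-complete.

### 1.1 Model and Problem Statement

A *weighted Plurality game* has a set of $m$ candidates and a set of $n$ voters. Voter $i$ has a positive integer weight $w_i$ and a strict preference order $\succ_i$ over the candidates. As in [11], each candidate $c$ may also have a *fixed score* $f(c)$, which counts ballots that never change. Adding a constant to all fixed scores has no effect, so we allow negative integers. Appendix A shows how to replace fixed scores by strategic voters.

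A *profile* assigns to every voter the candidate she votes for. The *score* of $c$ is $f(c)$ plus the total weight of the voters who vote for $c$. The candidate with the highest score wins, and ties are broken by a fixed priority order. In the *truthful* profile everyone votes for her favorite candidate.

**Replies.** A change of one voter's vote is a *better reply* if she strictly prefers the new winner to the old one. A better reply is *direct* if she votes for the new winner. It is a *best reply* if no other vote gives her a better winner. A profile with no better reply is a *Nash equilibrium* (NE).

If a voter can make $c$ the winner by some vote, then she can do so by voting for $c$. Consequently, a profile with no direct reply is a NE. Also, if a voter has exactly one direct reply, then it is a best reply.

The following elementary fact shows that the existence of an equilibrium is never the obstacle.

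**Observation 1.1.** *Every weighted Plurality game has a NE.*

**Proof.** Let $x$ be the candidate who wins on fixed scores alone, and let everyone vote for $x$. If this is not a NE, let one voter play a direct best reply, say to $c$. She now has no better reply. Moreover, $c$ beats $x$, although $x$ has all the other voters. By the choice of $x$, none of those voters can make any candidate beat $c$. ∎

**Weak acyclicity.** A game has the *weak finite improvement property* (weak-FIP) if from every profile some sequence of better replies reaches a NE. It has the *weak finite direct reply property* (weak-FDRP) if direct replies suffice.

**Conjecture** ([11], Conjecture 25 in the arXiv version). *Every weighted Plurality game is weak-FDRP, and in particular weak-FIP.*

We also study the associated decision problem.

> **Convergence.** Given a weighted Plurality game and a profile, is there a sequence of direct replies from that profile to a NE?

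### 1.2 Our Results

In Section 2 we give a game with three voters, of weights 9, 6 and 2, and four candidates. From 58 of its 64 profiles, including the truthful one, no sequence of better replies reaches a NE (Theorem 2.1). Thus both parts of the conjecture fail, and so does its restriction to the truthful profile. The result is independent of the tie-breaking rule. It also holds without fixed scores (Corollary 2.4).

In Section 3 we prove that Convergence is PSPACE-complete, both for direct replies and for direct best replies (Theorem 3.1). The reduction uses polynomially bounded weights that take at most eleven distinct values. It follows that deciding whether a given candidate wins in some reachable NE is PSPACE-complete as well. In these hardness results the initial profile is part of the input and need not be truthful.

### 1.3 Related work

Iterative Plurality voting was introduced by Meir et al. [10, 11]. They showed that with equal weights every sequence of direct replies has length at most $m^2n^2$. Reyhani and Wilson [14] gave an $O(mn)$ bound for direct best replies. Lev and Rosenschein [8] showed that best replies can cycle under other scoring rules and other tie-breaking rules. The quality of the equilibria reached is studied in [2, 6].

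The closest result to Theorem 2.1 is the weighted cycle of Meir et al. [10, 11], which shows that *some* order of direct replies fails. We show that *every* order of better replies can fail. We use their distinction between moves by supporters of the current winner and moves by other voters; only the former can lower the winning score. We also use a pattern that occurs in their cycle, in which a voter joins a heavier voter, who then leaves for a weaker candidate.

Weak acyclicity goes back to Young [16] and Milchtaich [12]. See Apt and Simon [1] for a classification, and Kukushkin [7] for game forms. For unweighted Plurality with randomized tie-breaking, a bad order can prevent convergence, but a convergent path always exists [9, 11]. Since our example has no ties for first place, that theorem does not extend to weighted voters either.

Rabinovich et al. [13] proved that deciding whether a *specified* equilibrium of an unweighted Plurality game is reachable is NP-complete. Paths have polynomial length in that setting, and some equilibrium is always reached. PSPACE-completeness is known for other dynamics, including routing protocols and succinct games [4] and opinion diffusion [3]. There the input describes who interacts with whom, whereas Plurality voters interact only through a single tally. Our reduction starts from the nondeterministic constraint logic of Hearn and Demaine [5].

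## 2 Games with No Convergent Order

**Theorem 2.1.** *There is a weighted Plurality game with three voters and four candidates in which no sequence of better replies from the truthful profile reaches a NE. In every profile of this game, a single candidate has the highest score.*

**Proof.** The candidates are $0,1,2,3$, and candidate $c$ has fixed score $2c$. The voters are as follows.

| Voter | Weight | Preference |
|---|---|---|
| $H$ | 9 | $0\succ1\succ2\succ3$ |
| $M$ | 6 | $1\succ2\succ3\succ0$ |
| $L$ | 2 | $0\succ3\succ2\succ1$ |

Write $(p,q,t)$ for the profile in which $H$, $M$ and $L$ vote for $p$, $q$ and $t$, respectively. Candidate $p$ has an odd score of at least 9, and all other scores are even. A candidate other than $p$ and $q$ has score at most 8. Hence first place is never tied, and the winner is $p$ or $q$. Let

$$g=q-p+[t=q]-[t=p],$$

where a bracket is 1 if its condition holds and 0 otherwise. For $p\ne q$, the score of $q$ minus the score of $p$ equals $2g-3$. Therefore

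$$\text{the winner is } q \text{ if } g\ge 2,\quad\text{and } p \text{ otherwise.}\tag{1}$$

We first locate the equilibria, and then enclose them in a set that cannot be entered.

**Claim 2.2.** *Every NE satisfies $p=q=t\ge1$.*

**Proof.** We exhibit a better reply in every other profile. In each case the destination wins once the mover votes for it, and it is not the current winner. Hence she is not voting for it already.

1. The winner is $0$. By (1), $p=0$. Voter $M$ moves to $3$, which gives $g\ge2$.
2. The winner is $p\ge1$, and $q<p$. Voter $H$ joins $M$ at $q$.
3. The winner is $p\ge1$, and $q>p$. Voter $L$ moves to $q$, which gives $g=q-p+1\ge2$.

In the remaining profiles the winner is $q\ge1$, and by (1) we have $p\le q$.

4. If $t\ne q$, then $H$ moves to $q-1$, which gives $g\le1$.
5. If $t=q$ and $1\le p<q$, then $M$ joins $H$ at $p$.
6. If $t=q\le2$ and $p=0$, then $L$ moves to $0$, which gives $g=q-1\le1$.
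7. If $t=q=3$ and $p=0$, then $M$ moves to $2$, which gives $g=2$.

In each case the mover prefers the new winner. The only profiles not covered have $p=q=t\ge1$. ∎

Let
$$B=\{(p,y,y):1\le y\le p\le3\}.$$
This set has six profiles and contains every NE. By (1), the winner of $(p,y,y)\in B$ is $p$.

**Claim 2.3.** *No better reply leads from a profile outside $B$ to a profile in $B$.*

**Proof.** Consider a change of one vote that leads from outside $B$ to $(p,y,y)\in B$.

- Suppose that $H$ moved, from $(p',y,y)$. Since that profile is outside $B$, we have $p'<y$. It has $g=y-p'+1\ge2$, so its winner is $y$. Since $p\ge y$, voter $H$ did not gain.
- Suppose that $L$ moved, from $(p,y,t)$. That profile has $g\le y-p+1\le1$, so $p$ was already the winner.
- Suppose that $M$ moved, from $(p,q,y)$ with $q\ne y$. That profile has $g=q-p-[y=p]$. If $p\ge2$, then $g\le1$. If $p=1$, then $y=1$ and again $g\le1$. So $p$ was already the winner.

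In none of the cases is the move a better reply. ∎

Thus no NE is reachable from any of the 58 profiles outside $B$. The truthful profile $(0,1,0)$ is one of them. This proves Theorem 2.1. ∎

For illustration, here is one play from the truthful profile. The winning score is in bold.

| Profile | Scores of $0,1,2,3$ | Next mover |
|---|---|---|
| $(0,1,0)$ | **11**, 8, 4, 6 | $M$ |
| $(0,3,0)$ | 11, 2, 4, **12** | $H$ |
| $(2,3,0)$ | 2, 2, **13**, 12 | $L$ |
| $(2,3,3)$ | 0, 2, 13, **14** | $M$ |
| $(2,2,3)$ | 0, 2, **19**, 8 | $H$ |
| $(1,2,3)$ | 0, **11**, 10, 8 | $L$ |
| $(1,2,2)$ | 0, 11, **12**, 6 | $M$ |
| $(1,1,2)$ | 0, **17**, 6, 6 | $H$ |
| $(0,1,2)$ | **9**, 8, 6, 6 | $M$ |
| $(0,2,2)$ | 9, 2, **12**, 6 | $L$ |
| $(0,2,0)$ | **11**, 2, 10, 6 | $M$, back to $(0,3,0)$ |

The fixed scores only serve to keep the example small.

**Corollary 2.4.** *There is a game with four candidates, 39 voters and no fixed scores in which no sequence of better replies from the truthful profile reaches a NE. This holds for every tie-breaking rule, deterministic or randomized.*

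**Proof.** Triple the weights of $H$, $M$ and $L$. For each candidate $c$, replace its fixed score by $6c$ voters of weight 1 who rank $c$ first. As long as these 36 voters are truthful, all scores are three times those in Theorem 2.1, so the winner leads by at least 3. A voter of weight 1 changes a difference of scores by at most 2. Hence she can neither change the winner nor create a tie, and she never moves. ∎

The number of voters in Theorem 2.1 cannot be reduced. The following fact is due to Meir et al. [10], and we include a proof for completeness.

**Observation 2.5.** *With two voters, every sequence of direct best replies is finite.*

**Proof.** A voter who has just played a best reply has no better reply, so the voters alternate. Each move elects a new winner. Hence, once both have moved, they vote for different candidates and the next mover does not support the winner. Her move leaves the old winner's score unchanged and elects a candidate who beats it. The pair formed by the winner's score and priority therefore increases lexicographically with every further move. ∎

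## 3 The Complexity of Convergence

We now turn to deciding whether a convergent order exists.

**Theorem 3.1.** *Convergence is PSPACE-complete, and so is its variant for direct best replies. Both problems remain PSPACE-hard when there are no fixed scores and the weights are written in unary and take at most eleven distinct values.*

We say that a sequence *elects* a candidate if that candidate wins in its last profile. Section 3.1 shows that it suffices to prove hardness of electing a candidate whom everyone ranks first. Section 3.2 encodes constraint logic in that question, and Section 3.3 combines the two steps.

### 3.1 Electing a Common Favorite

We add three voters to a game, modeled on those of Theorem 2.1. They prevent convergence unless the original voters elect their common favorite.

**Lemma 3.2.** *Let $G_0$ be a game with at least two candidates, in which every voter ranks candidate $z$ first, and fix an initial profile. One can construct in polynomial time a game $G$, with three more voters and three more candidates, and an initial profile of $G$, such that:*

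*(a) If direct best replies can elect $z$ in $G_0$, then direct best replies can reach a NE in $G$.*

*(b) If direct replies reach a NE in $G$, then its winner is $z$, and direct replies can elect $z$ in $G_0$.*

**Proof.** Shift the fixed scores of $G_0$ to be nonnegative. Let $S$ be the sum of all fixed scores and weights of $G_0$, and let $\Lambda=4S$. Name the candidates other than $z$ as $b_3,\dots,b_r$. Add candidates $b_0,b_1,b_2$ with fixed score 0, and let the original voters rank them last. Define *heights*
$$h(b_i)=4\min\{i,3\},\qquad h(z)=-39,$$
and add $\Lambda h(c)$ to the fixed score of every candidate $c$. Finally, add three *guards*, all of whom initially vote for $z$.

| Guard | Weight | Preference |
|---|---|---|
| $H$ | $25\Lambda$ | $z\succ b_0\succ b_1\succ\dots\succ b_r$ |
| $M$ | $20\Lambda$ | $z\succ b_1\succ\dots\succ b_r\succ b_0$ |
| $L$ | $6\Lambda$ | $z\succ b_0\succ b_r\succ\dots\succ b_1$ |

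The *coarse score* of a candidate is its height plus the weight of its guards, measured in units of $\Lambda$. Its actual score is $\Lambda$ times its coarse score, plus a number in $[0,S]$.

Call a profile *locked* if a single candidate has the highest coarse score. That candidate then leads by at least $3S$. An original voter changes a difference of scores by at most $2S$, so she has no better reply in a locked profile.

While all guards vote for $z$, every original candidate has coarse score 12 and every new candidate has at most 8. The original voters then have exactly the direct replies that they have in $G_0$. Any profile in which $z$ wins is a NE. This proves (a).

For (b), consider a sequence of direct replies in $G$. Suppose that no guard has moved and $z$ is not the winner. Then $H$ can elect $b_0$, so the profile is not a NE. It remains to show that no NE occurs after a guard has moved.

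**Claim 3.3.** *From the first move of a guard onward:*

1. *no guard returns to $z$;*
2. *every profile is locked, and $z$ does not win;*
3. *$M$ does not vote for $b_0$, and $L$ does not vote for $b_1$;*
4. *the three guards never vote for the same candidate.*

**Proof.** We prove items 1 and 2 together, by induction on the moves. While any guard is away from $z$, its coarse score is at most 6, whereas that of $b_3$ is at least 12. So $z$ does not win, and a guard can return to $z$ by a direct reply only if both other guards are there. In that case, by induction, nobody else has moved since she left. Her return would restore the profile in which she first moved. But $z$ did not win in that profile, since she had a better reply. This proves item 1.

Suppose that $H$ or $M$ is away from $z$. Her candidate has coarse score at least 20, while $z$ and all candidates with neither $H$ nor $M$ have at most 18. If $H$ and $M$ vote for two different candidates among the $b_i$, then these have coarse scores of opposite parity. Hence the profile is locked. If only $L$ is away from $z$, then she made the last move, and her candidate wins. Its coarse score is therefore 14 or 18, while all others are at most 12. This proves item 2.

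Item 3 holds because a direct reply never goes to the mover's last choice.

For item 4, suppose that a guard $i$ joins the other two at $b_j$. Consider the most recent move made by one of those two. It was a direct reply to $b_j$, so it made $b_j$ the winner. Since then only $i$ has moved, and each of her moves strictly improved the winner for her. Thus her last move cannot have elected $b_j$, a contradiction. ∎

**Claim 3.4.** *No profile that occurs after the first move of a guard is a NE.*

**Proof.** We exhibit a better reply in each case, using Claim 3.3. All numbers below are coarse scores. Recall that a candidate with neither $H$ nor $M$ has at most 18.

If $b_0$ wins, then it has at most 31, and $M$ elects $b_3$ with at least 32. Assume from now on that the winner is neither $b_0$ nor $z$.

If $M$ votes for $z$, then $H$ elects $b_0$ with at least 25. So let $M$ vote for $b_q$, where $q\ge1$.

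*Case 1: $H$ votes for $z$.* The winner is $b_q$. If $q\ge2$, then $M$ elects $b_1$ with 24. If $q=1$, then $b_1$ has exactly 24, and $H$ elects $b_0$ with at least 25.

*Case 2: $H$ votes for $b_p$, with $p\ge1$ and $p\ne q$.* Let $i=\min\{p,q\}$ and $j=\max\{p,q\}$. If $b_j$ wins, then whichever of $H$ and $M$ votes for it gains by joining the other at $b_i$. If $b_i$ wins, then $L$ moves to $b_j$. The guards then contribute at least 26 to $b_j$ and at most 25 to $b_i$, and $h(b_j)\ge h(b_i)$. So $b_j$ wins, and $L$ prefers it to $b_i$.

*Case 3: $H$ votes for $b_0$ or for $b_q$.* The winner is $b_q$. If $L$ does not vote for $b_q$, then $H$ elects $b_{q-1}$, because
$$h(b_{q-1})+25\ge h(b_q)+21>h(b_q)+20.$$
If $L$ votes for $b_q$, then $q\ge2$ and $H$ votes for $b_0$, by items 3 and 4 of Claim 3.3. For $q=2$, voter $L$ elects $b_0$, by 31 against 28. For $q\ge3$, voter $M$ elects $b_2$, by 28 against 25. ∎

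Hence a sequence that reaches a NE contains no move of a guard and elects $z$. It is also a sequence of direct replies in $G_0$. This proves (b), and with it Lemma 3.2. ∎

### 3.2 Simulating Constraint Logic

We use the following theorem.

**Theorem 3.5** (Hearn and Demaine [5]). *Consider a simple cubic graph with edge weights $c_e\in\{1,2\}$. Call an orientation legal if every vertex has incoming weight at least 2. Given a legal orientation and an edge $e^*$, it is PSPACE-complete to decide whether $e^*$ can be reversed by a sequence of single-edge reversals that keeps the orientation legal throughout.*

We restate this problem in terms of capacities. Say that each edge is *placed* at its tail, and let the *load* of a vertex be the total weight placed at it. Let $\mathrm{cap}(v)$ be the total weight incident to $v$, minus 2. A placement is legal if no load exceeds its capacity, and a reversal *shifts* one edge to its other endpoint.

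Only the first shift of $e^*$ matters. We may therefore detach $e^*$ from its initial tail, lower the capacity of that vertex by $c_{e^*}$, and attach $e^*$ instead to a new leaf $\ell$ of capacity 2. Let $(V,E)$ be the resulting graph. All capacities are at most 4, and $e^*$ is initially placed at $\ell$. The instance is *positive* if some sequence of legal shifts moves $e^*$ away from $\ell$.

**Lemma 3.6.** *From such an instance one can construct in polynomial time a game $G_0$ and an initial profile with the following properties. Every voter ranks a candidate $z$ first, all numbers are polynomially bounded, and there are at most seven distinct weights. Moreover:*

*(a) If the instance is positive, then direct best replies can elect $z$.*

*(b) If direct replies can elect $z$, then the instance is positive.*

The idea is to give all voters but one nearly the same weight. Each candidate has a quota of these voters, and there are two more voters than the quotas require. One surplus vote travels through the graph and shifts edges. The other alternates between two reference candidates and sets the score that the first has to beat. Small differences between the weights enforce the capacities. Any unintended move makes $z$ unreachable.

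**Proof.** We begin with the construction.

**Candidates.** Each vertex $v\in V$ is a *low site*. The *high sites* are a hub $o$ and a midpoint $m_e$ for every $e\in E$. In addition there are two reference candidates $r_0,r_1$ and the candidate $z$. Every candidate $y\ne z$ has a quota $\nu(y)$ and a bias $\beta(y)$.

| $y$ | $v\in V$ | $m_e$ | $o$ | $r_0$ | $r_1$ |
|---|---|---|---|---|---|
| $\nu(y)$ | $\deg(v)$ | $2$ | $\lvert E\rvert$ | $0$ | $0$ |
| $\beta(y)$ | $2\,\mathrm{cap}(v)+1$ | $53+4c_e$ | $51$ | $20$ | $30$ |

**Voters.** There are $n_0=5|E|+2$ *ordinary* voters. Let $U=200(n_0+1)$. The weight of an ordinary voter is $U$ plus her *offset*. Candidates not shown in a preference order follow in an arbitrary order.

| Voter | One for each | Offset | Preference |
|---|---|---|---|
| link | edge $e$ and endpoint $v$ | $-2c_e$ | $z\succ v\succ m_e\succ r_1\succ\cdots$ |
| spare | edge $e$ and endpoint $v$ | $2$ if $v=\ell$, else $0$ | $z\succ v\succ o\succ r_1\succ\cdots$ |
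| keeper $Q_y$ | high site $y$ | $-40$ | $z\succ r_1\succ y\succ r_0\succ\cdots$ |
| clock $K$ | (a single voter) | $-20$ | $z\succ r_0\succ r_1\succ\cdots$ |

Links and spares are called *carriers*. A carrier's *low end* is her vertex $v$, and her *high end* is $m_e$ for a link and $o$ for a spare.

There is one more voter, the *finisher* $F$. She has weight $W=10(n_0+1)U$ and preference $z\succ r_1\succ\cdots$.

**Fixed scores.** Set $f(z)=52-W$ and $f(r_1)=30-W$. For every other candidate, set $f(y)=\beta(y)-\nu(y)U$.

**Initial profile.** Voter $F$ votes for $r_1$, voter $K$ for $r_0$, and every keeper for her own site. If edge $e$ is placed at $v$, then the link of $(e,v)$ votes for $v$ and the spare of $(e,v)$ for $o$. If $e$ is placed at its other endpoint, then this link votes for $m_e$ and this spare for $v$.

**Scores.** For $y\ne z$, define the *excess* $x(y)$ as the number of ordinary voters at $y$, minus $\nu(y)$. Let $\varphi(y)$ be $\beta(y)$ plus the offsets of these voters. While $F$ votes for $r_1$, the score of $y$ is

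$$U\,x(y)+\varphi(y),\qquad\text{where } |\varphi(y)|\le 61+40n_0<U/2.\tag{2}$$

Thus candidates are compared first by excess and then by $\varphi$. The quotas sum to $5|E|$, so the excesses sum to 2. In particular, the winner has positive excess, and a candidate with positive excess has score above $U/2>52$. An ordinary voter cannot elect $z$, because its score would remain negative while another candidate would retain positive excess.

Call a profile *spoiled* if $F$ votes for $r_1$, at least two candidates have positive excess, and the positive excesses sum to at least 3.

**Claim 3.7.** *A sequence of direct replies never elects $z$ if it reaches a spoiled profile, or if the first move of $F$ is not to $z$.*

**Proof.** Suppose that the first move of $F$ is not to $z$, and let $u$ be the winner just before it. By her preferences $u\ne r_1$, and by (2) the score of $u$ exceeds 52. While $F$ votes outside $\{z,r_1\}$, her candidate leads by at least $W-2(n_0+1)U>4U$. Ordinary weights are below $2U$, so only $F$ can move. She cannot elect $z$, which would have score 52 and lose to $u$. She cannot elect $r_1$ either, since returning there restores the profile in which $u$ wins. Hence $z$ is never elected.

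In a spoiled profile some candidate other than $r_1$ has score above 52, so $F$ cannot elect $z$. It remains to show that a direct reply of an ordinary voter keeps the profile spoiled.

Her destination $y$ wins, so its new excess is positive. Its contribution to the sum of positive excesses therefore rises by one, while the contribution of her origin falls by at most one. The sum remains at least 3. Suppose that only $y$ has positive excess after the move. Then $y$ had excess at least 2 before the move, and so did the previous winner, which is not $y$. That candidate lost at most one voter, so its excess is still positive, a contradiction. ∎

We next describe the profiles that occur in the simulation. The *load* of $v\in V$ in a profile is the sum of $c_e$ over the links that vote for $v$. A profile is *regular* if:

- $F$ votes for $r_1$, and every carrier votes for one of her two ends;
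- all excesses are nonnegative, and no load exceeds its capacity;
- for some site $y$, called the *current site*, one of the following holds.

| Phase | Vote of $K$ | Keepers | Positive excesses |
|---|---|---|---|
| I | $r_0$ | all at their sites | $x(y)=x(r_0)=1$ |
| II | $r_1$ | all at their sites | $x(y)=x(r_1)=1$ |
| III ($y$ high) | $r_1$ | $Q_y$ at $r_1$, the others at their sites | $x(r_1)=2$ |
| IV ($y$ high) | $r_0$ | $Q_y$ at $r_1$, the others at their sites | $x(r_0)=x(r_1)=1$ |

The initial profile is regular, in phase I with current site $o$. The following values are read off the construction.

- **Low sites.** For $v\ne\ell$ we have $\varphi(v)=2(\mathrm{cap}(v)-\mathrm{load}(v))+1$. At $\ell$, whose capacity cannot be exceeded, the spare adds 2 when present. Hence $1\le\varphi(v)\le9$ if the capacity of $v$ is respected, and $\varphi(v)<0$ otherwise.
- **Midpoints.** With its keeper present, $m_e$ has $\varphi=13$ if it holds both links, and $\varphi\le17$ if it holds one.
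- **The hub.** With its keeper present, $o$ has $\varphi=13$ if it holds the spare of $\ell$, and $\varphi=11$ otherwise.
- **Reference candidates.** With $K$ as its only ordinary voter, $r_0$ has $\varphi=0$ and $r_1$ has $\varphi=10$. With a keeper as its only ordinary voter, $r_1$ has $\varphi=-10$.

**Claim 3.8.** *In a regular profile with current site $y$, the direct replies of ordinary voters at candidates of positive excess are exactly those below. Each leads to a regular profile and is the mover's only direct reply. Every other direct reply of an ordinary voter leads to a spoiled profile.*

| Phase | Move | New phase |
|---|---|---|
| I, $y$ high | a carrier at $y$ moves to her low end, if its capacity permits | I |
| I, $y$ low | $K$ moves to $r_1$ | II |
| II, $y$ low | a carrier at $y$ moves to her high end | II |
| II, $y$ high | $Q_y$ moves to $r_1$ | III |
| III | $K$ moves to $r_0$ | IV |
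| IV | $Q_y$ moves to $y$ | I |

*When a carrier moves, her destination becomes the current site. Otherwise the current site is unchanged.*

**Proof.** Suppose that the mover leaves a candidate of excess 0. The sum of positive excesses then rises to 3, and both the old and the new winner have positive excess. The profile is spoiled.

Now consider voters at candidates of positive excess. In phases I and II, voter $K$ cannot elect a site other than $y$. Such a site would have excess 1 and $\varphi\le17-20<0$, so it would lose to $y$.

*Phase I.* The winner is $y$. Voter $K$ can elect $r_1$ exactly when $\varphi(y)<10$, that is, when $y$ is low. Apart from $z$, a carrier at $y$ prefers a candidate to $y$ only if $y$ is high, and that candidate is her low end $v$. Her move makes $v$ beat $r_0$ exactly when it leaves $\varphi(v)>0$, that is, when the capacity of $v$ is respected. A keeper at $y$ could gain only by electing $r_1$, but her move would give it $\varphi=-10$, and $r_0$ would win.

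*Phase II, $y$ low.* The winner is $r_1$. Voter $K$ cannot elect $r_0$, since $\varphi(y)>0$. The only improving destination for a carrier at $y$ is her high end. Her move gives it excess 1 and $\varphi\ge11$, so it wins.

*Phase II, $y$ high.* The winner is $y$. Again $K$ cannot elect $r_0$. A carrier at $y$ cannot elect her low end, which would have $\varphi\le9$ and lose to $r_1$. The only improving destination for $Q_y$ is $r_1$. Her move gives it excess 2, so it wins.

*Phase III.* The winner is $r_1$, and $Q_y$ cannot improve on it. The only improving destination for $K$ is $r_0$, which then beats $r_1$ by $0$ against $-10$.

*Phase IV.* The winner is $r_0$, and $K$ cannot improve on it. The only improving destination for $Q_y$ is $y$. Her move gives it excess 1 and $\varphi\ge11$, so it wins.

Each of these moves preserves the conditions of regularity and leads to the phase shown. ∎

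**Claim 3.9.** *In a regular profile, $F$ can elect $z$ if and only if the phase is III, the current site is $o$, and the spare of $\ell$ votes for $\ell$.*

**Proof.** The move of $F$ gives $z$ the score 52 and makes the score of $r_1$ negative. Outside phase III, a candidate other than $r_1$ has positive excess and beats $z$.

In phase III, all candidates other than $r_1$ and $z$ have excess 0, so their scores equal their values of $\varphi$. Candidate $r_0$ has 20, and every site other than the current one has at most 17. The current site has lost its keeper, whose offset is $-40$. If it is a midpoint, it holds both links and has score 53. If it is the hub, it has score 53 when it holds the spare of $\ell$, and 51 otherwise. Only in this last case does $z$ win. ∎

We can now prove the two parts of the lemma. In a regular profile whose current site is not a midpoint, every $m_e$ holds its keeper and exactly one link. The other link of $e$ votes for an endpoint of $e$, and we regard $e$ as placed there. This placement is legal. The initial profile represents the given placement.

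*Proof of (a).* Start in phase I with current site $o$, and suppose that shifting $e$ from $u$ to $v$ is legal. By Claim 3.8, the following moves are direct best replies.

1. Site $u$ holds $\deg(u)$ carriers, at least one of whom is a link. Hence one of its $\deg(u)$ spares is at $o$. She moves to $u$, and then $K$ moves to $r_1$.
2. The link of $(e,u)$ moves to $m_e$.
3. Keeper $Q_{m_e}$ moves to $r_1$, then $K$ moves to $r_0$, and then $Q_{m_e}$ returns to $m_e$.
4. The link of $(e,v)$ moves to $v$, which is possible because the shift is legal. Then $K$ moves to $r_1$.
5. Site $v$ now holds $\deg(v)+1$ carriers, so one of them is a spare. She moves to $o$, and then $Q_o$ moves to $r_1$.
6. Voter $K$ moves to $r_0$, and $Q_o$ returns to $o$.

The profile is again in phase I with current site $o$, and $e$ has been shifted. Carry out in this way a sequence of legal shifts that ends by shifting $e^*$ away from $\ell$. In the last shift, step 1 brings the spare of $\ell$ to $\ell$. After step 5, voter $F$ elects $z$ by Claim 3.9. This is a best reply, since $z$ is her favorite.

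*Proof of (b).* Consider a sequence of direct replies that elects $z$. By Claims 3.7 and 3.8, it consists of the listed moves between regular profiles, followed by a move of $F$ to $z$. The represented placement can change only when the current site enters a midpoint $m_e$ and then leaves it. Such a visit changes the position of no edge other than $e$. The sequence therefore describes a sequence of legal shifts.

By Claim 3.9, just before $F$ moves the current site is $o$ and the spare of $\ell$ votes for $\ell$. Since $x(\ell)=0$ and $\nu(\ell)=1$, the link of $(e^*,\ell)$ does not vote for $\ell$. Thus $e^*$ has been shifted, and the instance is positive.

Finally, all numbers in the construction are $O(|E|^2)$. There are at most six distinct ordinary weights, and one more weight for $F$. This proves Lemma 3.6. ∎

### 3.3 Hardness Result

**Proof of Theorem 3.1.** A nondeterministic algorithm can guess one reply at a time, storing only the current profile, and accept on reaching a NE. Both problems are therefore in PSPACE, by Savitch's theorem that NPSPACE = PSPACE [15].

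For hardness, take an instance of Theorem 3.5, and apply Lemma 3.6 followed by Lemma 3.2. If the instance is positive, then direct best replies can reach a NE. If it is negative, then no sequence of direct replies reaches one. The same reduction thus serves both problems.

The numbers in Lemma 3.2 are $O(S)$, so the resulting game has polynomially bounded numbers and at most ten distinct weights. Lemma A.1 removes the fixed scores and adds one more weight value. ∎

**Corollary 3.10.** *The following hold for direct replies, and also for direct best replies.*

1. *It is PSPACE-complete to decide whether a given candidate wins in some NE reachable from a given profile.*
2. *Unless NP = PSPACE, the length of a shortest sequence to a NE, when one exists, is not bounded by any polynomial in the number of candidates and the total weight.*

**Proof.** In the reduction, $z$ wins in every reachable NE, by Lemma 3.2(b). This gives hardness in item 1, and membership follows as before. For item 2, a polynomial bound would make the sequence itself a certificate for the unary problem of Theorem 3.1, placing that problem in NP. ∎

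## 4 Conclusions and Open Problems

With equal weights, direct replies under Plurality converge in every order. With unequal weights there may be no convergent order at all, even for three voters who start truthfully. Deciding whether one exists from a given profile is PSPACE-complete. Several questions remain.

First, our example uses four candidates. With two candidates every better reply goes to the mover's favorite, so each voter moves at most once. We do not know whether all games with three candidates are weakly acyclic.

Second, the largest weight in Theorem 2.1 is 4.5 times the smallest. Is weak acyclicity guaranteed when this ratio is close to 1, or when there are only two distinct weights?

Third, Theorem 2.1 covers the truthful profile and all better replies, while Theorem 3.1 concerns direct replies from a given profile. It is open whether the problem remains PSPACE-hard from the truthful profile, or when indirect replies are allowed.

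## Appendix A. Removing Fixed Scores

It is noted in [11] that fixed scores are inessential. We need the following form of this fact.

**Lemma A.1.** *Given a game with numbers in unary and an initial profile, one can construct in polynomial time a game without fixed scores, and an initial profile, that admit the same sequences of better, direct and best replies, with the same winners. The construction multiplies all weights by a common factor and adds voters of weight 1.*

**Proof.** Shift the fixed scores to be nonnegative, and list the candidates as $c_1,\dots,c_m$ in decreasing priority. Multiply all weights by $3m$. Replace the fixed score of $c_j$ by
$$3m\,f(c_j)+3(m-j)$$
voters of weight 1, who rank $c_j$ first and initially vote for it.

As long as the new voters stay in place, the scores are distinct multiples of 3. They order the candidates exactly as the original scores and priorities did. A new voter changes a difference of scores by at most 2, so she never has a better reply. Only the original voters move, and each of their votes yields the same winner as before. ∎
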